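\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmks}{Remarks}
\newtheorem*{exa}{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{On the concordance orders of 3--braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the concordance order of every 3--braid knot outside one family of
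positive amphichiral knots, correcting and sharpening a theorem of Lisca. We then
prove that almost all knots in that family have infinite order, even topologically.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about the orders of 3--braid knots in the concordance group.
Concordances are smooth unless they are called topological. We write $-K$ for the
reverse and $K^m$ for the mirror image of an oriented knot $K$.

Building on work of Baldwin~\cite{Ba}, Lisca~\cite[Theorem~1.1]{Li} sorted the
3--braid knots of finite order into two families of ribbon knots and a third family
of amphichiral knots. He asked for the orders of the knots in his Family~(3).
Simone~\cite{Si}, Brejevs~\cite{Br} and Brejevs--Simone~\cite{BS} have since decided
which 3--braid knots are slice, except within a part of Family~(3) called
$\mathcal S_{2c}$. The knots in $\mathcal S_{2c}$ are algebraically slice~\cite{Lo}
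and their double branched covers bound rational balls~\cite{Si}. Seven of them were
shown not to be slice by computing twisted Alexander polynomials~\cite{Sa,A+,Br}.
Whether infinitely many are not slice is left open in~\cite[\S1]{BS}.

To state our results we fix some notation. Put $R=\si_1$, $L=\si_2^{-1}$ and
$\De=\si_1\si_2\si_1$ in $B_3$. A \emph{word} is a finite string in the letters $R$
and $L$, without inverses. Let $b\mapsto\bar b$ be the automorphism of $B_3$ which
exchanges $R$ and $L$, and let $w^*$ be the word $\bar w$ read backwards. If $w$
closes to $K$, then $\bar w$ closes to $K^m$ and $w^*$ to $-K^m$. We write
$w\sim w'$ for words which differ by a cyclic rotation. Note that $w\sim\bar w$ if and
only if $w=(u\bar u)^q$ for some word $u$ and some $q\geq1$. Apart from the words
$R^kL^k$, Lisca's Family~(3) is given by the words with $w\sim\bar w$ or $w\sim w^*$.
The set $\mathcal S_{2c}$ corresponds to the words $u\bar u$.

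\begin{thm}\label{t:class}
A 3--braid knot of finite concordance order is the closure of one of the following:
\begin{enumerate}
\item[(E)] a braid $\si_1^ka\si_1^la^{-1}$, where $a\in B_3$ and either $k+l=0$ or
$k=l=\pm1$;
\item[(N)] a word $w$ with $w\sim w^*$;
\item[(P)] a word $(u\bar u)^q$.
\end{enumerate}
The knots in Family~(E) are ribbon. A knot in Family~(N) which is neither in
Family~(E) nor the closure of a word $u\bar u$ has order exactly $2$.
\end{thm}

This gives the order of every 3--braid knot outside Family~(P). Our main result
concerns Family~(P). Let $K_{u,q}$ be the closure of $(u\bar u)^q$. It can be a knot
only if $3\nmid q$ and $u$ has odd length, and then it is a knot for asymptotically
two thirds of the words $u$.

\begin{thm}\label{t:main}
Fix $q\geq1$ prime to $3$. Among the words $u$ of odd length $m$ for which $K_{u,q}$ is
a knot, the proportion for which $K_{u,q}$ has infinite order in the topological
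concordance group tends to $1$ as $m\to\infty$. The same is true in the quotient of
that group by any finitely generated subgroup.
\end{thm}

\begin{cor}\label{c:main}
The family $\mathcal S_{2c}$, and hence Lisca's Family~(3), contains infinitely many
knots which are linearly independent in the topological concordance group. In
particular, it contains infinitely many knots which are not slice. \qed
\end{cor}

Thus the converse of Lisca's theorem, which is part of the reformulation
in~\cite[Theorem~2]{BK}, is false. The theorem itself also needs a correction. Its
two ribbon families are the cases $|k|=|l|=1$ of Family~(E), see~\cite[\S3]{BK}, and
these do not suffice.

\begin{exa}
For a word $b$ we have $b^{-1}=\De b^*\De^{-1}$. Using also
$\De=RL^{-1}R=L^{-1}RL^{-1}$, one finds that for $a=LbL$ and $k\geq1$ the braid
$\si_1^ka\si_1^{-k}a^{-1}$ is conjugate to
\begin{equation}\label{e:word}
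b\,(RL^{k-1}R)\,b^*\,(LR^{k-1}L).
\end{equation}
Taking $k=3$ and $b=R^2L$ gives $w=R^2LRL^2R^2L^3R^2L$, which closes to a ribbon knot
of determinant $441$. By~\cite{BM}, every 3--braid with this closure is conjugate to
$w$ or to its reverse, and by~\cite{Mu} conjugate words containing both letters differ
by a rotation. The cyclic word $w$ contains $L^3$ but not $R^3$, so the knot is not in
Lisca's Family~(3). It is not in his Family~(1), where the exponent sum is $\pm2$.
His Family~(2) consists of the closures of the braids $\si_1a\si_1^{-1}a^{-1}$. Up to
central factors and powers of $\si_1$ on both sides, $a$ equals $1$, $L$ or $LbL$, by
the Euclidean algorithm in $PSL_2(\bZ)$. So a nontrivial knot in that family is given
by~\eqref{e:word} with $k=1$ and $b$ nonempty, and such a word contains $R^3$. Our
knot therefore lies in none of the three families.
\end{exa}

The words~\eqref{e:word} with $k\geq2$ form Simone's set $\mathcal S_{2b}$, and
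Brejevs~\cite{Br} showed that the corresponding knots are ribbon. They are lost
in~\cite[Lemma~3.11(3)]{Li}. The proof there requires $e_z$ to occur in both
neighbours of a vector $z$, but one neighbour may be the vector $w$ of that lemma,
which meets $z$ through $f$. We use nothing from~\cite[\S3]{Li}. By
Theorem~\ref{t:class}, Lisca's corollary that chiral 3--braid knots of finite order
are ribbon remains true.

Our lattice argument also applies to sums of different knots. Call a 3--braid
\emph{elementary} if it is conjugate to $\si_1^ka\si_1^la^{-1}$ for some $k,l\in\bZ$
and $a\in B_3$. Call a braid $\De^{2d}w$ \emph{general} if $w$ is a word containing
both letters and none of the braids $\De^{2d+4j}w$, $j\in\bZ$, is elementary.

\begin{thm}\label{t:sums}
Let $K_1,\dots,K_r$ be knots which are closures of general braids $\De^{2d_i}w_i$.
\begin{enumerate}
\item If $K_1\#\cdots\#K_r$ is slice, there is an involution $i\mapsto i'$ of the
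indices such that $w_{i'}\sim\bar w_i$ or $w_{i'}\sim w_i^*$ for each $i$, and $w_i$
has the form $u\bar u$ whenever $i'=i$.
\item If $K_1$ is concordant to $K_2$ and $w_1$ is not of the form $u\bar u$, then
$K_2$ is isotopic to $K_1$ or to $-K_1$.
\end{enumerate}
\end{thm}

\begin{rmks}
(1) Theorems~\ref{t:class} and~\ref{t:sums} follow Lisca's strategy of applying
Donaldson's theorem to a circular lattice and its Wu element. The new step is to build
a triangulated surface out of the embedding.

(2) Theorem~\ref{t:main} uses Casson--Gordon invariants of the 3--fold cover, which is
also the cover used in~\cite{A+,Br}. Splitting characters into eigenspaces is a
standard way to detect reversal, as in~\cite{KL}. The idea of treating signatures as
quasimorphisms on braid groups is due to Gambaudo and Ghys~\cite{GG}, and
Malyutin~\cite{Ma} applied quasimorphisms to random braids.
\end{rmks}

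We do not determine the order of every knot in Family~(P). The set of density zero
left over by Theorem~\ref{t:main} contains infinitely many ribbon knots outside
Family~(E)~\cite[\S3]{Br}, as well as Turk's head knots of order $2$~\cite{A+}.

\begin{problem}
Describe exactly the knots of finite order in Family~(P).
\end{problem}

Section~\ref{s:prelim} sets up the two obstructions that we use.
Section~\ref{s:lattice} analyzes the lattice embeddings. Section~\ref{s:sig}, the
longest, analyzes the Casson--Gordon signatures and is independent of
Section~\ref{s:lattice}. The three theorems are proved in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Braids and lattices}

\begin{lemma}\label{l:elem}
If the closure $K$ of $\si_1^ka\si_1^la^{-1}$ is a knot, then $k$ and $l$ are odd and
$K$ is concordant to $T(2,k)\#T(2,l)$. If $k+l=0$ or $k=l=\pm1$ then $K$ is ribbon,
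and otherwise $K$ has infinite order.
\end{lemma}

\begin{proof}
The permutation of the braid is a 3--cycle, so $k$ and $l$ are odd. Two oriented band
moves split the closed 2--braid $T(2,k)$ off the factor $\si_1^k$, and two more split
off $T(2,l)$. What is left is the closure of $aa^{-1}$, an unlink. So four bands fuse a
split link of five components into $K$. In other words, $K$ is a band sum of $T(2,k)$,
$T(2,l)$ and three unknots. By Miyazaki's theorem~\cite{Mi}, a band sum is obtained
from the connected sum by a concordance having only births and saddles. In the cases
listed the connected sum is ribbon, and in the others it has nonzero signature.
\end{proof}

Let $x(w)$ and $y(w)$ be the numbers of letters $R$ and $L$ in a word $w$. If both are
positive, then $w\sim\prod_{i=1}^nR^{a_i-2}L$, where $n=y(w)$, all $a_i\geq2$ and some
$a_i\geq3$. Since $L=\si_1\De^{-1}\si_1$, the braid $\De^{2d}w$ is conjugate to
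\[
\beta(\mathbf a,d)=\De^{2d}\prod_{i=1}^n\si_1^{a_i}\De^{-1},
\qquad\mathbf a=(a_1,\dots,a_n).
\]
We use this notation for arbitrary integers $a_i$, together with the quadratic form
\begin{equation}\label{e:form}
Q(\mathbf a,d)=\sum_{i=1}^n(a_if_i^2-2f_if_{i+1})
=\sum_{i=1}^n(a_i-2)f_i^2+\sum_{i=1}^n(f_i-f_{i+1})^2,
\end{equation}
where $f_{i+n}=(-1)^df_i$. When $\mathbf a$ comes from $w$, this form is positive
definite. It defines a lattice $\Lambda(w,d)$ with a preferred basis.

\begin{defn}
The lattice $\Lambda(w,d)$ is \emph{rigid} if its Gram matrix cannot be made singular
by subtracting a positive integer from one diagonal entry.
\end{defn}

If $n=1$, or if $n=2$ and $d$ is odd, the Gram matrix is diagonal and the lattice is
not rigid. Hence the basis vectors of a rigid lattice have squares $a_i$ and form a
cycle, in which $v$ and $v'$ are joined by $|v\cdot v'|$ edges.

\begin{lemma}\label{l:rigid}
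If $d\in\{0,1\}$ and $\Lambda(w,d)$ is not rigid, then $\De^{2d}w$ is elementary.
\end{lemma}

\begin{proof}
After a rotation, $\De^{2d}w$ is conjugate to $\si_1^k\beta(\mathbf a,d)$ for a string
$\mathbf a$ such that $Q(\mathbf a,d)$ is singular. This form is positive definite on
a hyperplane, so it is positive semidefinite. We show by induction on $n$ that, for
any singular semidefinite $Q(\mathbf a,d)$, the braid $\beta(\mathbf a,d)$ is
conjugate to a power of $\si_1$.

If $n=1$, then $(a_1,d)$ is $(2,0)$ or $(-2,1)$, and the braid is conjugate to
$\si_2^{\mp1}$. Let $n\geq2$. If some $a_i=1$, delete it and subtract $1$ from both
neighbours (or $2$ from the only neighbour, if $n=2$). Completing the square in $f_i$
shows that the form stays singular and semidefinite. The conjugacy class of the braid
is unchanged, because $\De^{-1}\si_1\De^{-1}=\si_1^{-1}\De^{-1}\si_1^{-1}$. If some
$a_i=0$, its row of the Gram matrix vanishes. Then $n=2$, $d=1$, and the braid is
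conjugate to $\si_1^{a_1+a_2}$. Finally, if all $a_i\geq2$, then~\eqref{e:form} forces
$d=0$ and all $a_i=2$, and the braid is conjugate to $\si_2^{-n}$.
\end{proof}

\begin{prop}\label{p:embed}
Let $K_1,\dots,K_r$ be knots which are closures of braids $\De^{2d_i}w_i$ with
$\Lambda(w_i,d_i)$ rigid. If $K_1\#\cdots\#K_r$ is slice, then
$\bigoplus_i\Lambda(w_i,d_i)$ embeds with finite odd index in a Euclidean lattice
$\bZ^N$.
\end{prop}

\begin{proof}
We argue as in~\cite[Proposition~2.6]{Li}. By~\cite[\S2]{BS}, applied to the mirror
image, the double branched cover of $K_i$ is integral surgery on a twisted chain link
with linking lattice $\Lambda(w_i,d_i)$. Cap off the boundary sum of the surgery traces
with the double cover of $B^4$ branched along a slice disk, which is a rational ball.
Donaldson's theorem~\cite{Do} gives an embedding of finite index. The square of the
index is $\prod_i\det K_i$, which is odd.
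\end{proof}

\subsection{Casson--Gordon signatures}
Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. A character $\chi\in H^1(Y;\bF_p)$ of
a closed oriented 3--manifold defines a local system $\bC_\chi$ with holonomy
$\zeta^\chi$. If $n$ copies of $(Y,\chi)$ bound $X$ over $\bZ/p$, the number
\[
\rho(Y,\chi)=(\sign_\chi X-\sign X)/n
\]
is independent of $X$. Here $\sign_\chi$ is the signature with coefficients in
$\bC_\chi$.

For a knot $K$, let $\Sigma_K$ be the 3--fold cyclic branched cover, with deck
transformation $t$, and let $M_K$ be the 3--fold cyclic cover of the $0$--surgery. A
character $\chi$ of $\Sigma_K$ induces one of $M_K$. We write
$s_K(\chi)=\si_1\tau(K,\chi)$ for the signature at $1$ of the Casson--Gordon
invariant, that is, the mean of the two one--sided limits of its signature function.

\begin{thm}[\cite{CG,Gi,Lit}]\label{t:CG}
\leavevmode
\begin{enumerate}
\item $s_K(0)=0$ and $s_{K\#J}(\chi\oplus\chi')=s_K(\chi)+s_J(\chi')$.
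\item If $K$ is topologically slice, there is a $t$--invariant subgroup
$H\subset H_1(\Sigma_K)$ with $|H|^2=|H_1(\Sigma_K)|$ such that $s_K(\chi)=0$ whenever
$\chi(H)=0$.
\item If $\chi\neq0$, then $|s_K(\chi)-\rho(M_K,\chi)|\leq\dim H_1(M_K;\bC_\chi)$.
\end{enumerate}
\end{thm}

We recall the reason for~(3). Let $X$ have fundamental group $\bZ/p\times\bZ$ and
boundary $nM_K$. Its twisted intersection form is a Hermitian matrix of Laurent
polynomials. At $1$ this matrix has signature $\sign_\chi X$ and nullity at most
$n\dim H_1(M_K;\bC_\chi)$, and the nullity bounds the change in signature near $1$.

\section{Lattice analysis}\label{s:lattice}

\begin{prop}\label{p:lattice}
Suppose that a sum of rigid lattices $\bigoplus_{i=1}^r\Lambda(w_i,d_i)$ has finite odd
index in $\bZ^N$. Then $\sum_ix(w_i)\geq\sum_iy(w_i)$. If equality holds, there is an
involution as in Theorem~\ref{t:sums}(1).
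\end{prop}

\begin{proof}
Let $\cV$ be the union of the preferred bases, so that $|\cV|=N=\sum y(w_i)$. Let
$\mathcal E$ be an orthonormal basis of $\bZ^N$. For $v\in\cV$ and
$T\subset\mathcal E$ put $v_T=\sum_{e\in T}(v\cdot e)e$. Rigidity implies that
\begin{equation}\label{e:nosplit}
\text{if $v_T\neq0$, then $v_T\cdot v'\neq0$ for some $v'\in\cV\setminus\{v\}$.}
\end{equation}
Otherwise, replacing $v$ by $v-v_T$ would lower one diagonal entry of the Gram matrix,
change no other entry, and give $N$ vectors in the hyperplane $v_T^\perp$.

Each $v$ satisfies $\sum_{v'\neq v}|v\cdot v'|=2$, so $W=\sum_{v\in\cV}v$ is
characteristic in the sublattice. As the index is odd, $W$ is characteristic in
$\bZ^N$. Hence $n(e)=\sum_v(v\cdot e)^2$ is odd for each $e\in\mathcal E$.
By~\eqref{e:nosplit} with $T=\{e\}$ we have $n(e)\neq1$. Therefore
\[
2N+\sum_ix(w_i)=\sum_vv\cdot v=\sum_en(e)\geq3N,
\]
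which is the stated inequality.

Suppose that equality holds. Then each $e$ has product $\pm1$ with three vectors of
$\cV$ and is orthogonal to the others. Take one triangle for each $e$ and label its
corners by these three vectors. Give the side with labels $v,v'$ the sign
$(v\cdot e)(v'\cdot e)$. The signs of all the sides labelled $v,v'$ add up to
$v\cdot v'$. Glue such sides in pairs of opposite signs, respecting labels, until
exactly $|v\cdot v'|$ of them are left. We obtain a compact surface made of $N$
triangles. Its boundary has $N$ edges and consists of the $r$ cycles formed by $\cV$.
In particular, each label occurs at exactly one boundary vertex.

There are no interior vertices. Indeed, suppose that $T$ is the set of triangles around
an interior vertex labelled $v$. The sides at this vertex cancel in pairs, so
$v_T\cdot v'=0$ for all $v'\neq v$, against~\eqref{e:nosplit}. Consequently the vertex
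labelled $v$ lies in exactly $v\cdot v\geq2$ triangles, and so no triangle has two
boundary sides. There are as many boundary edges as triangles, so each triangle has
exactly one boundary side. Each component of the surface is thus a closed strip of
triangles, that is, an annulus or a M\"obius band.

Choose a boundary circle of an annulus and travel once along the strip. Write $L$ for
each triangle whose boundary side is on the chosen circle, and $R$ for each of the
others. If two consecutive letters $L$ are separated by $j$ letters $R$, the vertex
between the two boundary edges lies in $j+2$ triangles. So the word we have written
is, up to rotation and reversal, the word $w_i$ of the chosen circle. Choosing the
other circle exchanges $R$ and $L$, so its word $w_{i'}$ is a rotation of $\bar w_i$ or
$w_i^*$.

For a M\"obius band, apply the same procedure to its orientation cover. The covering
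involution shifts the strip by half its length and exchanges the two boundary circles.
Hence the word has the form $u\bar u$, and we put $i'=i$.
\end{proof}

\section{Signature analysis}\label{s:sig}

Throughout this section $q$ is fixed, and $p>13$ is a prime with $p\equiv1\pmod3$ and
$p\nmid q$. We write $\cO=\bZ[\om]$, where $\om^2+\om+1=0$, so that
$\cO/p\cong\bF_p\times\bF_p$. Probabilities refer to a uniformly random word $u$ of odd
length $m$, and limits are taken as $m\to\infty$.

\subsection{Colourings}
View $B_3$ as the mapping class group of a disk $D$ with three marked points. Then
$\bar b=\kappa b\kappa$, where $\kappa$ is the reflection of $D$ exchanging the outer
marked points. Choose a base point on $\partial D$ fixed by $\kappa$. The 3--fold cyclic
branched cover $S\to D$ is a torus with three holes. Let $E$ be the closed torus
obtained by capping them off. Let $P$ and $F$ be the preimages of the base point and of
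the marked points. Each braid lifts to $S$ so as to fix $\partial S$ pointwise and
commute with the deck transformation $t$.

A \emph{colouring} is a class in $H^1(S,P\cup F;\bF_p)$ killed by $1+t+t^2$. It is
determined by its values on the lifts of three standard arcs from the base point to
the marked points. On the lifts of the $j$--th arc these values are $\Tr(\om^ic_j)$,
$i=1,2,3$, for a unique $c_j\in\cO/p$. With suitable conventions $t$ acts as $\om$, and
$\si_j$ acts by the Burau rule
$(c_j,c_{j+1})\mapsto((1-\om)c_j+\om c_{j+1},\,c_j)$. In the coordinates
\[
\alpha=c_1+\om c_2+\om^2c_3,\qquad\xi=c_1+\om^2c_2+\om c_3,\qquad\gamma=c_1+c_2+c_3
\]
this reads
\begin{equation}\label{e:burau}
\begin{aligned}
\si_1(\alpha,\xi,\gamma)&=(\alpha,\ -\om\xi-\om\alpha,\ \gamma-\om\xi+\alpha),\\
\si_2(\alpha,\xi,\gamma)&=(\alpha,\ -\om\xi-\om^2\alpha,\ \gamma-\om^2\xi+\om^2\alpha).
\end{aligned}
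\end{equation}
The commutator subgroup $[B_3,B_3]$ is normally generated by $\si_1^{-1}\si_2$. It
follows from~\eqref{e:burau} that its elements act by
\begin{equation}\label{e:transl}
b(\alpha,\xi,\gamma)=(\alpha,\ \xi+z_b\alpha,\ \gamma+\om^2\bar z_b\xi+h_b\alpha),
\end{equation}
where $h_b\in\cO$ and $b\mapsto z_b$ is a homomorphism onto $(1-\om)\cO$.

The quotient of the colourings by the \emph{constants} $c_1=c_2=c_3$ is
$V=H^1(S;\bF_p)$, with coordinates $(\alpha,\xi)$. It is the sum of the two
$t$--eigenspaces $V_+$ and $V_-$, each of dimension two. The values of a colouring on
$\partial S$ are given by $(1-\om)\alpha$, so $V_0=\{\alpha=0\}$ is $H^1(E;\bF_p)$. Let
$G\subset B_3$ be the kernel of the action on colourings. It has index at most
$p^{18}$, contains $\si_1^6$ and $\si_2^6$, and satisfies $\bar G=G$.

The 3--fold branched cover $\Sigma(\beta)$ of the closure of $\beta$ is the open book
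with page $S$ and monodromy $\beta$. So $H_1(\Sigma(\beta))$ is the cokernel of
$\beta-1\colon H_1(S,P)\to H_1(S)$, and the characters of $\Sigma(\beta)$ are the
classes in $V$ of the colourings fixed by $\beta$. For $\beta\in G$ these are all of $V$.

The link $K_{u,q}$ is preserved by the composition $\Theta$ of $\kappa$ with the
rotation through $\pi/q$ about the braid axis. This map reverses the orientation of
$S^3$, and its lifts conjugate $t$ to $t^{-1}$. We call $u$ \emph{$p$--admissible} if
$u\bar u$ acts trivially on $V$.

\begin{lemma}\label{l:homology}
If $u$ is $p$--admissible and $K=K_{u,q}$ is a knot, then $u\bar u\in G$, and the
$p$--primary part of $H_1(\Sigma_K)$ is $(\bZ/p^a)^4$ for some $a\geq1$.
\end{lemma}

\begin{proof}
Put $\beta=u\bar u$, which also closes to a knot, and first let $q=1$. The
$p$--primary part splits into two $t$--eigenspaces $H_\pm$, each generated by two
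elements. They are nonzero, because $\beta-1$ maps the plane $V_\pm$ to a line of
constants and so has a kernel.

We now argue as in~\cite{HK}. The linking form pairs $H_+$ perfectly with $H_-$. A lift
of $\Theta$ exchanges $H_+$ and $H_-$, and it is an involution, since its square is a
deck transformation commuting with it. As it reverses orientation,
$\operatorname{lk}(x,\Theta y)$ is a nonsingular skew--symmetric form on $H_+$. Hence
$H_+$ is a sum of two isomorphic groups, so $H_\pm\cong(\bZ/p^a)^2$. In particular,
every class in $V$ is a character, which means that $\beta\in G$.

For general $q$, the map $1+\beta+\dots+\beta^{q-1}$ on $H_1(S)$ is congruent to $q$
modulo $p$. So the cokernels of $\beta^q-1$ and $\beta-1$ have isomorphic $p$--primary
parts.
\end{proof}

\subsection{Random words}
The prefixes of $u$ perform an irreducible random walk on any finite quotient of $B_3$.
Its period divides $2$, because $R$ is conjugate to $L^{-1}$. So $u$ becomes
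equidistributed on the image of the braids of odd exponent sum.

\begin{lemma}\label{l:density}
Let $\mathcal P$ be a finite set of primes as above. The probability that $u$ is
$p$--admissible for no $p\in\mathcal P$ tends to $\prod_{p\in\mathcal P}(1-1/p)$.
\end{lemma}

\begin{proof}
Setting $\alpha=1$ in~\eqref{e:burau} gives an affine action on $\cO$, in which $\si_1$
and $\si_2$ are rotations by $-\om$ about $\om^2$ and $1$. The bar automorphism is
conjugation by the reflection $\xi\mapsto\om^2\bar\xi$. Hence $u\bar u$ acts as the
square of the map $\xi\mapsto u(\om^2\bar\xi)=\eta\bar\xi+y$, where $\eta^6=1$. This
square is translation by $y+\eta\bar y$. By~\eqref{e:transl}, given $\eta$, the element
$y$ becomes equidistributed in $\prod_{p\in\mathcal P}\cO/p$. The map
$y\mapsto y+\eta\bar y$ has rank one on each $\cO/p$, and the lemma follows.
\end{proof}

Fix representatives for the cosets of $G$. Write each braid $u$ as $g(u)u_0$, where
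$g(u)\in G$ and $u_0$ is one of the representatives.

\begin{lemma}\label{l:sperner}
Let $\Psi\neq0$ be a homogeneous quasimorphism on $G$ which vanishes on
$G\cap\langle\De^2\rangle$. For every $C$, the probability that $|\Psi(g(u))|\leq C$
tends to $0$.
\end{lemma}

\begin{proof}
We first check that $\Psi$ is nonzero on some word in $G$. Let $\Psi(g)\neq0$.
By~\cite{Mu}, after passing to a power we have $g=h\De^{2d}wh^{-1}$, where $w$ is a
word and $\De^{2d},w\in G$. Choose words $h'\in Gh$ and $h''\in h^{-1}G$. Then
$\Psi(h'w^jh'')=j\Psi(g)+O(1)$, as required.

If $\Psi$ is proportional to length on the words in $G$, then $|\Psi(g(u))|$ grows
linearly in $m$ and we are done. Otherwise, taking powers, we find words
$w_0,w_1\in G$ of equal length with $\Psi(w_1)-\Psi(w_0)>2C+4\delta$, where $\delta$ is
the defect of $\Psi$. Cut $u$ into blocks of this length. Call a block \emph{active} if
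it equals $w_0$ or $w_1$ and the prefix before it lies in $G$. A random walk on a finite
group is recurrent, so the number $j$ of active blocks tends to infinity in
probability.

Switching an active block from $w_0$ to $w_1$ preserves the set of active blocks and
increases $\Psi(g(u))$ by more than $2C$. So the words are partitioned into cubes
$\{0,1\}^j$, and in each cube those with $|\Psi(g(u))|\leq C$ form an antichain. By
Sperner's theorem their proportion is $O(j^{-1/2})$.
\end{proof}

\begin{lemma}\label{l:clt}
Let $\lambda\colon G\to\bR^n$ be a homomorphism. There is a vector $\mu$ such that
$(\lambda(g(u))-m\mu)/\sqrt m$ converges in law to a centred Gaussian. Neither $\mu$
nor the limit changes if $\lambda$ is composed with conjugation by an element of $B_3$.
If $\mu$ and the limit both vanish, then $\lambda=0$.
\end{lemma}

\begin{proof}
Up to a constant, $\lambda(g(u))$ is a sum of increments attached to the edges crossed
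by the walk on $B_3/G$. The first claim is therefore the central limit theorem for
finite irreducible Markov chains. The drift and the covariance in that theorem do not
depend on the initial state. This gives the second claim, since
$\lambda(bg(u)b^{-1})=\lambda(g(bu))+O(1)$. If drift and covariance vanish, the
increments add up to zero along every directed loop, so $\lambda$ kills all the words
in $G$. These generate $G$, because the directed Cayley graph of $B_3/G$ is strongly
connected.
\end{proof}

In the next two subsections we fix a representative $u_0$ such that
$\beta_0=u_0\bar u_0\in G$, and we put $\iota(b)=u_0\bar bu_0^{-1}$. For $u=gu_0$ we
have
\begin{equation}\label{e:factor}
(u\bar u)^q=(g\,\iota(g)\,\beta_0)^q.
\end{equation}

\subsection{Characters in $V_+$}
For $\chi\in V$ and $g\in G$ put $\phi_\chi(g)=\rho(\Sigma(g),\chi)$. Joining two open
books along a thickened page gives a cobordism from $\Sigma(g)\sqcup\Sigma(h)$ to
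$\Sigma(gh)$. It has one 1--handle and four 2--handles, and $\chi$ extends over it. So
$\phi_\chi$ is a quasimorphism. Let $\Phi_\chi$ be its homogenization. Clearly
$\Phi_\chi(b^{-1}gb)=\Phi_{b\chi}(g)$ for $b\in B_3$.

The lines of $V_+$ are $\ell_j=\{\xi=j\alpha\}$, for $j\in\bF_p$, and
$\ell_\infty=V_0\cap V_+$.

\begin{lemma}\label{l:nonconst}
There is $g_0\in G$ such that $\theta(j)=\sum_{\chi\in\ell_j}\Phi_\chi(g_0)$ is a
nonconstant function of $j\in\bF_p$.
\end{lemma}

\begin{proof}
Let $C_i\subset S$ be the preimage of a round circle enclosing the marked points $i$
and $i+1$. It is a single curve which bounds a one--holed torus, and $\si_i^6$ lifts to
the Dehn twist along it. Put $g_0=\si_1^{6n}\si_2^{6n}$, with $n$ to be chosen. Then
$\Sigma(g_0^k)$ bounds the Lefschetz fibration $X_k$ over the disk with fibre $S$ and
$2nk$ vanishing cycles, each a copy of $C_1$ or $C_2$. Every $\chi\in V$ extends over
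$X_k$. If $v_a\in H_1(S;\bC_\chi)$ is the class of the $a$--th vanishing cycle, then
$H_2(X_k;\bC_\chi)=\{x\in\bC^{2nk}:\sum x_av_a=0\}$, with intersection form
\begin{equation}\label{e:lefschetz}
-\sum_a|x_a|^2\pm\sum_{a<b}x_a\bar x_b\,(v_a\cdot v_b).
\end{equation}
The sign $\pm$ depends on conventions and plays no role. The untwisted form is negative
definite of rank $2nk$. Thus $\phi_\chi(g_0^k)$ is at least twice the positive index
of~\eqref{e:lefschetz}, and in particular $\Phi_\chi(g_0)\geq0$ for all $\chi$.

Consider the lines $\{c_1=c_2\}$ and $\{c_1=c_3\}$ of $V_+$, neither of which is
$\ell_\infty$. On the first, $\chi$ vanishes on the torus bounded by $C_1$, so
$[C_1]=0$. Then~\eqref{e:lefschetz} is negative definite of rank at least $2nk-1$, and
$\Phi_\chi(g_0)=0$.

Now let $\chi\neq0$ lie on the second line. We claim that the twisted intersection
number $I=[C_1]\cdot[C_2]$ is nonzero. The two circles in $D$ meet in two points of
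opposite signs, and the preimages of each point contribute three roots of unity to $I$.
To compare these, represent the standard meridian $\mu_i$ by the affine map of $\bF_p$
with multiplier $\om$ and fixed point $c_i$. The three roots over a point agree exactly
when $\chi$ vanishes on the lifts of the loop that runs from this point once around one
circle and backwards around the other. Equivalently, the two circles, based at that
point, give the same affine map. At one point the circles are $\mu_1\mu_2$ and
$\mu_2\mu_3$. At the other they are $\mu_2\mu_1$ and $\mu_2\mu_3$, up to simultaneous
conjugation. Here $\mu_1$ and $\mu_3$ have the same image, which does not commute with
that of $\mu_2$. So exactly one of the two sums has modulus $3$, and $I\neq0$.

In $X_2$, let $x$ take the values $1/n$, $z/n$, $-1/n$, $-z/n$ on the four successive
groups of $n$ cycles, where $|z|=1$. The value of~\eqref{e:lefschetz} is
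$-4/n\pm2\operatorname{Re}(\bar zI)$, which is positive for suitable $z$ and large $n$.
Since $X_{2k}$ contains $k$ disjoint copies of $X_2$, we get
$\phi_\chi(g_0^{2k})\geq2k$, so $\Phi_\chi(g_0)>0$. Thus $\theta$ is zero on the first
line and positive on the second.
\end{proof}

Given $f\colon V_+\to\bR$, write $f[A]$ for its mean over a subspace $A$. We call $f$
\emph{separating} if $f(0)=0$ and all the numbers
\begin{equation}\label{e:sep}
f[\ell_j],\qquad f[\ell_j]+f[\ell_{j'}]-2f[V_+]
\qquad(j\in\bF_p,\ j'\in\bF_p\cup\{\infty\})
\end{equation}
are nonzero. The case $j'=j$ is included.

\begin{prop}\label{p:sep}
The probability that $u\in Gu_0$, that $K=K_{u,q}$ is a knot, and that $s_K|_{V_+}$ is
not separating tends to $0$.
\end{prop}

\begin{proof}
The manifold $M_K$ is obtained from $\Sigma_K$ by one integral surgery, and
$\pi_1(M_K)$ has index three in a group with three generators. So
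Theorem~\ref{t:CG}(3) bounds $|s_K(\chi)-\rho(\Sigma_K,\chi)|$ by an absolute constant.
By~\eqref{e:factor},
\[
s_K(\chi)=q\Psi_\chi(g(u))+O(1),\qquad\text{where }
\Psi_\chi=\Phi_\chi+\Phi_\chi\circ\iota,
\]
uniformly in $u$. The homogeneous quasimorphisms $\Psi_\chi$ vanish on
$G\cap\langle\De^2\rangle$, since $\iota$ inverts $\De^2$. By Lemma~\ref{l:sperner}, it
suffices to show that each combination~\eqref{e:sep} of the $\Psi_\chi$ is nonzero
somewhere on $G$.

A lift of $u_0\kappa$ induces an orientation--reversing diffeomorphism
$\Sigma(g)\to\Sigma(\iota g)$ which exchanges $V_+$ and $V_-$. Hence for $\chi\in V_+$
we have $\Phi_\chi\circ\iota=-\Phi_{\chi'}$, with $\chi'\in V_-$. Given $h\in\bF_p$,
use~\eqref{e:transl} to choose $b\in[B_3,B_3]$ which acts trivially on $V_-$ and as
$(\alpha,\xi)\mapsto(\alpha,\xi+h\alpha)$ on $V_+$. Evaluate our combination at
$b^{-1}g_0b$. Up to the factor $1/p$ and a term independent of $h$, the result is
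$\theta(j+h)$ or $\theta(j+h)+\theta(j'+h)$, with $j,j'\in\bF_p$. The first expression
is nonconstant in $h$ by Lemma~\ref{l:nonconst}, and so is the second when $j=j'$. If
the second were constant with $j\neq j'$, then $\theta$ would have period
$2(j-j')\neq0$ and would be constant. So the combination is not identically zero.
\end{proof}

\begin{lemma}\label{l:count}
Let $f$ be separating and let $\cM\subset V_+^r$ be a subspace of dimension at least
$r$, with coordinate projections $\pi_i$. If $\sum_if(\pi_i\chi)=0$ for all
$\chi\in\cM$, then $\cM=\ell_\infty^r$.
\end{lemma}

\begin{proof}
Let $\varphi\neq0$ be a linear form on $\cM$, with kernel $H$. Say that $i$ is
\emph{incident} to $\varphi$ if $\varphi$ factors through $\pi_i$, or equivalently if
$\pi_iH\neq\pi_i\cM$. Averaging the hypothesis over $H$ and over $\cM$ gives
\begin{equation}\label{e:incidence}
\sum_{i\text{ incident to }\varphi}\bigl(f[\pi_iH]-f[\pi_i\cM]\bigr)=0.
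\end{equation}
For each incidence, exactly one of $\pi_iH$ and $\pi_i\cM$ is a line. Call the incidence
\emph{ordinary} if this line is not $\ell_\infty$. Give every incidence the weight
$1/\dim\pi_i\cM$. If $\varphi$ has an ordinary incidence, its total weight exceeds $1$.
Otherwise~\eqref{e:incidence} would have a single term, or two terms with
$\pi_i\cM=V_+$, and one of the numbers~\eqref{e:sep} would vanish.

If $\pi_i\cM\not\subset\ell_\infty$, the forms having an ordinary incidence with $i$
span all the forms which factor through $\pi_i$. So we can build a basis of $\cM^*$ as
follows. Take a maximal independent set of forms having an ordinary incidence, and
extend it by forms incident to indices with $\pi_i\cM=\ell_\infty$. Forms of the first
kind have weight greater than $1$, and those of the second kind have weight at least
$1$. On the other hand, each $i$ is incident to at most $\dim\pi_i\cM$ members of a
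basis, so the total weight is at most $r$. As $\dim\cM\geq r$, there are no forms of the
first kind. Hence $\cM\subset\ell_\infty^r$, and equality holds by dimension.
\end{proof}

\subsection{Characters in $V_0$}
We now look for a character in $V_0$ on which $s_K$ does not vanish.

Let $c=(0,\xi,\gamma)$ be a colouring with $\xi\neq0$, and let $\chi\in V_0$ be its
class. Then $\bC_\chi$ is a local system on $E$ with $H_*(E;\bC_\chi)=0$, and $c$
trivializes it over the three caps and near $F$. The group $G$ preserves these data.
For $g\in G$ the mapping torus $Y_g$ of $g\colon E\to E$ is therefore acyclic with
coefficients in $\bC_\chi$, so twisted linking numbers are defined in it.

Let $A_1,A_2,A_3$ be the centres of the caps, and put $A_4=F$. We choose push--offs
$A_i'$ as follows. For $i\leq3$, $A'_i$ is the point of $P$ on the $i$--th cap. The set
$A'_4$ is the preimage of the blackboard push--off of the marked points, each of its
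nine points being counted with weight $1/3$. Let $\lambda_c^{ij}(g)$ be the twisted
linking number of the links swept out in $Y_g$ by $A_i$ and $A_j'$. These numbers form
a Hermitian $4\times4$ matrix $\lambda_c(g)$.

Explicitly, choose a twisted 1--chain $\delta$ in $E\setminus A_j'$ whose boundary is the
sum of the points of $A_i$. The cycle $g\delta-\delta$ is homologous in
$E\setminus A'_j$ to a unique combination of small loops around the points of $A'_j$.
Up to a universal sign, $\lambda^{ij}_c(g)$ is the weighted sum of the coefficients.
This sum is a $G$--invariant function on $H_1(E\setminus A'_j;\bC_\chi)$, and
$gh\delta-\delta=g(h\delta-\delta)+(g\delta-\delta)$. So $\lambda_c$ is a homomorphism
from $G$ to the additive group of Hermitian matrices. The definition also gives the
following properties:
\begin{itemize}
\item $\lambda_c(b^{-1}gb)=\lambda_{bc}(g)$ for $b\in B_3$, and
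$\lambda_{-c}=\overline{\lambda_c}$;
\item replacing $c$ by $tc$ permutes the indices $1,2,3$ cyclically;
\item adding a constant $y$ to $c$ conjugates $\lambda_c$ by the diagonal matrix with
entries $\zeta^{\Tr(\om y)},\zeta^{\Tr(\om^2y)},\zeta^{\Tr(y)},1$, or by its inverse,
according to conventions.
\end{itemize}

\begin{lemma}\label{l:entries}
Each off--diagonal entry of $\lambda_c$ is a nonzero homomorphism. Each diagonal entry
is a multiple of the exponent sum.
\end{lemma}

\begin{proof}
Away from a neighbourhood of $F$, the lift of $\si_1^6$ is the twist along $C_1$. This
curve bounds a disk in $E$ containing exactly one point of each $A_i$. Hence
$|\lambda_c^{ij}(\si_1^6)|=1$ for $i\neq j$.

A diagonal entry is real, so it is unchanged when $c$ is replaced by $\pm c$ plus a
constant. By~\eqref{e:burau}, it is then invariant under conjugation by the group
$B'\supset G$ of braids whose exponent sum is divisible by $3$. As $G$ has finite index,
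it extends to a homomorphism $B'\to\bR$. But
$B'/\langle\De^2\rangle\cong\bZ/2*\bZ/2*\bZ/2$, so $H^1(B';\bR)$ is spanned by the
exponent sum.
\end{proof}

\begin{lemma}\label{l:det}
Suppose that $\beta=(u\bar u)^q\in G$ closes to a knot $K$. If
$\det\lambda_c(\beta)<0$, then $s_K(\chi)=\pm2$.
\end{lemma}

\begin{proof}
Surgery on the curves swept out in $Y_\beta$ by $A_1,A_2,A_3$, framed by their
push--offs, gives the open book $\Sigma_K$. Since $\beta$ has exponent sum zero, its
blackboard framing is the $0$--framing. So a further surgery on the curve swept out by
$A_4$ gives $M_K$. Let $X$ be the trace of the four surgeries. As $Y_\beta$ is acyclic,
the twisted intersection form of $X$ is $\pm\lambda_c(\beta)$, and this matrix presents
$H_1(M_K;\bC_\chi)$. Therefore $H_1(M_K;\bC_\chi)=0$ and $\sign_\chi X=\pm2$.

The symmetry $\Theta$ induces an orientation--reversing diffeomorphism of $X$, so
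$\sign X=0$. By~\eqref{e:burau}, read over $\cO$, the braid $\beta$ acts trivially on
$H^1(E;\bZ)$, so $Y_\beta$ is a 3--torus. The map $-1$ reverses its orientation and
sends $\bC_\chi$ to the conjugate system, so $\rho(Y_\beta,\chi)=0$. Hence
$\rho(M_K,\chi)=\pm2$, and Theorem~\ref{t:CG}(3) finishes the proof.
\end{proof}

Consider a random Hermitian $4\times4$ matrix with zero diagonal, whose entries above
the diagonal are independent standard complex Gaussians. Let $\varepsilon$ be the
probability that its determinant is negative. Then $\varepsilon>0$, since the matrix
with all off--diagonal entries equal to $1$ has determinant $-3$.

\begin{prop}\label{p:torus}
The probability that $u\in Gu_0$, that $K=K_{u,q}$ is a knot, and that $s_K$ vanishes on
$V_0$ has upper limit at most $(1-\varepsilon)^{(p-1)/2}$.
\end{prop}

\begin{proof}
Say that a homomorphism $\lambda\colon G\to\bC$ has \emph{frequency} $\nu\in\cO/p$ if
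$\lambda(b^{-1}gb)=\zeta^{\Tr(\nu\bar z_b)}\lambda(g)$ for all $b\in[B_3,B_3]$.
By~\eqref{e:transl}, $bc-c$ is the constant $\om^2\bar z_b\xi/3$. So $\lambda^{ij}_c$
has frequency $\nu_i-\nu_j$, where $\nu_4=0$, $\nu_i=\om^i\xi'$ for $i\leq3$, and
$\xi'=\pm\om^2\xi/3$. We also have $z_{\iota(b)}=\eta\bar z_b$ for a fixed sixth root of
unity $\eta$. So if $\lambda$ has frequency $\nu$, then $\lambda\circ\iota$ has
frequency $\eta\bar\nu$.

Since $p>13$, we can choose a unit $\xi$ such that $s=\xi'/\bar\xi'$ satisfies
$s^{12}\neq1$. For the six entries $\lambda_c^{ij}$ with $i<j$, the ratios
$\nu/\bar\nu$ are the six products of $s$ with a sixth root of unity. For the entries
$\lambda_c^{ij}\circ\iota$ they are the analogous products of $s^{-1}$. These twelve
ratios are distinct, so the twelve frequencies span distinct $\bF_p$--lines. It follows
that the homomorphisms
\begin{equation}\label{e:list}
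\lambda^{ij}_{nc},\quad\lambda^{ij}_{nc}\circ\iota
\qquad(i<j,\ \ 1\leq n\leq(p-1)/2)
\end{equation}
have nonzero frequencies, no two of which are equal or opposite.

Apply Lemma~\ref{l:clt} to the whole list~\eqref{e:list}. Invariance under
$[B_3,B_3]$ forces the drift to vanish. It also forces the components $Z_a$ of the
limit to satisfy $\mathbb E(Z_aZ_b)=0$ for all $a,b$, and $\mathbb E(Z_a\bar Z_b)=0$ for
$a\neq b$. So the $Z_a$ are independent, rotationally symmetric complex Gaussians. Their
variances are positive by Lemmas~\ref{l:clt} and~\ref{l:entries}. Moreover, $tc$ and
$\si_1^4c$ differ by a constant. By Lemma~\ref{l:clt} again, the variances are
therefore unchanged by a cyclic permutation of the indices $1,2,3$.

For an arbitrary word $u$, let $H_n(u)$ be the matrix
$\lambda_{nc}(g(u))+\lambda_{nc}(\iota g(u))+\lambda_{nc}(\beta_0)$ with its diagonal
replaced by zeros. The matrices $H_n(u)/\sqrt m$ converge jointly to independent
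Gaussian matrices. In each limit the entries with $i<j\leq3$ share one variance, and
those with $j=4$ share another. Multiplying on both sides by a suitable positive matrix
$\operatorname{diag}(a,a,a,b)$ makes both variances $1$ and preserves the sign of the
determinant. Hence the probability that $\det H_n(u)\geq0$ for all $n$ has upper limit
at most $(1-\varepsilon)^{(p-1)/2}$.

Finally, if $u\in Gu_0$ then $\lambda_{nc}((u\bar u)^q)=qH_n(u)$, by~\eqref{e:factor}
and Lemma~\ref{l:entries}. The proposition now follows from Lemma~\ref{l:det}.
\end{proof}

\subsection*{Conclusions}
Call $u$ \emph{$p$--bad} if it is $p$--admissible, $K_{u,q}$ is a knot, and
$(\#^rK_{u,q})\#J$ is topologically slice for some $r\geq1$ and some knot $J$ with
$p\nmid|H_1(\Sigma_J)|$.

\begin{thm}\label{t:bad}
The probability that $u$ is $p$--bad has upper limit at most
$p^{18}(1-\varepsilon)^{(p-1)/2}$.
\end{thm}

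\begin{proof}
Let $u$ be $p$--bad and put $K=K_{u,q}$. By Lemma~\ref{l:homology} we have
$u\bar u\in G$, so the representative $u_0$ of $Gu$ satisfies $u_0\bar u_0\in G$. Apply
Theorem~\ref{t:CG}(2) to $(\#^rK)\#J$, and let $\cM\subset V^r$ be the space of
characters vanishing on $H$. By Lemma~\ref{l:homology}, the $p$--primary part of the
quotient by $H$ has order $p^{2ar}$ and exponent at most $p^a$. So $\dim\cM\geq2r$.
Moreover, $\sum_is_K(\pi_i\chi)=0$ on $\cM$, and $\cM=\cM_+\oplus\cM_-$ with
$\cM_\pm\subset V_\pm^r$, because $\cM$ is $t$--invariant.

Suppose that $s_K|_{V_+}$ is separating. A lift of $\Theta$ exchanges $V_+$ and $V_-$,
preserves $V_0$ and changes the sign of $s_K$. So Lemma~\ref{l:count} applies to both
$\cM_+$ and $\cM_-$. It shows that each has dimension at most $r$, hence exactly $r$,
and then that $\cM=V_0^r$. Taking characters supported on one summand, we see that
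$s_K$ vanishes on $V_0$.

Thus $u$ belongs to the event of Proposition~\ref{p:sep} or to that of
Proposition~\ref{p:torus}, for one of at most $p^{18}$ representatives $u_0$.
\end{proof}

\section{The proofs of Theorems~\ref{t:class}, \ref{t:main} and~\ref{t:sums}}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Let $K$ have finite order $r$. The three families are closed under mirroring. By
Baldwin's result (\cite[Proposition~8.6]{Ba}, see also \cite[Proposition~2.2]{Li}), we
may therefore assume that $K$ is the closure of $\De^{2d}w$, where $w$ contains both
letters, $d\in\{0,1\}$ and $x(w)-y(w)=-4d$.

\emph{First case: $\Lambda(w,d)$ is not rigid.} By Lemmas~\ref{l:rigid}
and~\ref{l:elem}, $K$ belongs to Family~(E).

\emph{Second case: $\Lambda(w,d)$ is rigid.} Apply Propositions~\ref{p:embed}
and~\ref{p:lattice} to $r$ copies of $K$. We get $x(w)\geq y(w)$, so $d=0$ and equality
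holds. Hence $w\sim w^*$ or $w\sim\bar w$, and $K$ belongs to Family~(N) or~(P). If
$r=1$, the involution has a fixed point, so $w$ has the form $u\bar u$.

The knots in Family~(E) are ribbon by Lemma~\ref{l:elem}. A knot $K$ in Family~(N) is
isotopic to $-K^m$, so its order is at most $2$. We have just seen that its order can
be $1$ only if $K$ is in Family~(E) or is the closure of a word $u\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let the subgroup be generated by knots $J_1,\dots,J_n$. Let $\mathcal P$ be a finite
set of primes $p\equiv1\pmod3$, all larger than $13$, $q$ and the numbers
$|H_1(\Sigma_{J_i})|$. If $K_{u,q}$ is a knot of finite order in the quotient, then
either $u$ is $p$--admissible for no $p\in\mathcal P$, or it is $p$--bad for some
$p\in\mathcal P$. By Lemma~\ref{l:density} and Theorem~\ref{t:bad}, the probability of
this has upper limit at most
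\[
\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)
+\sum_{p\in\mathcal P}p^{18}(1-\varepsilon)^{(p-1)/2}.
\]
Let $\mathcal P$ consist of all the primes $p\equiv1\pmod3$ in an interval $[a,b]$. The
sum is small for large $a$, uniformly in $b$. The product then tends to $0$ as
$b\to\infty$, since the reciprocals of these primes have divergent sum. So the
probability tends to $0$.

The permutation of $u\bar u$ is the square of that of $u\De$, which becomes
equidistributed in the alternating group of order $3$. So the probability that
$K_{u,q}$ is a knot tends to $2/3$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sums}]
(1) The lattice $\Lambda(w,d)$ depends only on the parity of $d$, so general braids
have rigid lattices by Lemma~\ref{l:rigid}. The mirror image $K_i^m$ is the closure of
$\De^{-2d_i}\bar w_i$, which is again general. Propositions~\ref{p:embed}
and~\ref{p:lattice}, applied to the sum and to its mirror image, give opposite
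inequalities between $\sum x(w_i)$ and $\sum y(w_i)$. So equality holds, and the
involution exists.

(2) Apply (1) to $K_1$ and $-K_2^m$, which is the closure of the general braid
$\De^{-2d_2}w_2^*$. The involution must exchange the two knots, so $w_2$ is a rotation
of $w_1$ or of its reverse. By~\cite{Er}, the signature of $K_i$ is
$y(w_i)-x(w_i)-4d_i$. Hence $d_1=d_2$, and $K_2$ is isotopic to $K_1$ or $-K_1$.
\end{proof}

\end{document}
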